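\documentclass[10pt,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\n}{\pmb{n}}
\newcommand{\h}{\pmb{h}}
\newcommand{\q}{\pmb{q}}
\newcommand{\e}{\pmb{e}}
\newcommand{\va}{\pmb{a}}
\newcommand{\vb}{\pmb{b}}
\newcommand{\vv}{\pmb{v}}
\newcommand{\g}{\pmb{\gamma}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an,exp}}}

\begin{document}
\title{No closed-form condition for steerability of two-qubit states by projective measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical radius of Nguyen and Vu decides whether a two-qubit state is steerable by projective measurements, but an explicit formula for it is known only on part of the state space. We prove that no closed-form criterion covers all states. Precisely, the set of unsteerable states is not definable in $\Ran$, which excludes any finite combination of algebraic operations, exponentials, logarithms, elliptic integrals and optimizations over finitely many variables. The proof determines the critical radius of dephased pure states in a scaling limit, where the hidden states form rings whose number changes infinitely often. We also show that the integral formula for the solved states fails at every other non-degenerate state. We compute its leading correction, which has exponent $9/2$.
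\end{abstract}
\maketitle

\section{Introduction}

By measuring her half of an entangled pair, Alice can prepare different ensembles on Bob's side~\cite{EPR,Schr}. Wiseman, Jones and Doherty called a state steerable if no single ensemble of local hidden states accounts for all these preparations~\cite{WJD}. Steerability lies strictly between entanglement and Bell non-locality. Since entanglement of two qubits is decided by one eigenvalue of the partial transpose, it is natural to seek an equally explicit test for steerability.

For projective measurements, Nguyen and Vu~\cite{NV} showed that a two-qubit state is unsteerable exactly when its critical radius $R$ is at least $1$. This radius is a supremum over all ensembles. They evaluated it for T-states, confirming a conjecture of Jevtic \textit{et al.}~\cite{Jevtic}, and asked for an analytical or numerical evaluation in general. A numerical method was given in~\cite{NNG}. The T-state threshold is now known to hold for generalized measurements as well~\cite{ZhangChitambar,Renner,Zhang,Waves}. The widest exact projective result that we know is due to Zhang and Chen~\cite{ZC}. Their integral criterion gives the steering boundary whenever $TT^T\ge\va\va^T$, where $T$ is the correlation matrix and $\va$ is Alice's Bloch vector.

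This paper treats the remaining states. Our main result, Theorem~\ref{thm:main}, answers the analytical part of the question of Nguyen and Vu in the negative: there is no closed-form necessary and sufficient condition. It follows from an asymptotically exact calculation of $R$ for dephased states (Proposition~\ref{prop:scaling}). We then show that $TT^T\ge\va\va^T$ is the exact range of the integral formula (Proposition~\ref{prop:range}), and we calculate $R$ to leading order beyond that range (Proposition~\ref{prop:onset}). A result in a similar spirit, for Bell correlations in unrestricted dimension, is that the quantum set is not semialgebraic~\cite{GJL}.

\section{The critical radius beyond the solved states}

\subsection*{Critical radius and closed forms}

Throughout, Alice steers Bob by projective measurements. We write
\[
\rho=\tfrac14\Big(\II\otimes\II+\va\cdot\pmb{\sigma}\otimes\II+\II\otimes\vb\cdot\pmb{\sigma}+\sum_{i,j}T_{ij}\,\sigma_i\otimes\sigma_j\Big),
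\]
and call $\rho$ non-degenerate if $\Theta=\left(\begin{smallmatrix}1&\vb^T\\ \va&T\end{smallmatrix}\right)$ is invertible. The normalized area measure on the unit sphere is $\omega$. For a measure $\mu$ on Bob's Bloch sphere, put
\[
\Phi_\mu(t,\h)=\int|t+\h\cdot\n|\,\dd\mu(\n),\qquad N(t,\h)=|t\va+T\h| .
\]
Up to a common factor, these are the support functions of the box of $\mu$ and of the image of Alice's Bloch ball, both centered at $\rho_B/2$. The critical radius $R$ is therefore the largest $v$ for which some probability measure $\mu$ with mean $\vb$ satisfies
\begin{equation}
\Phi_\mu(t,\h)\ge v\,N(t,\h)\quad\text{for all }(t,\h)\in\mathbb{R}^4.
\label{eq:R}
\end{equation}
The state is unsteerable if and only if $R\ge1$, and $R$ is unchanged by invertible filters on Bob's side~\cite{NV,NNG}. By~\eqref{eq:R}, the noisy state $v\rho+(1-v)\frac{\II}{2}\otimes\rho_B$, with $0\le v\le1$, is unsteerable exactly when $v\le R(\rho)$.

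We say that a set or function has a \emph{closed form} if it is definable in $\Ran$. This means that it can be described by finitely many equations, inequalities, logical connectives and quantifiers over real variables. The allowed ingredients are real constants, arithmetic, the exponential, and analytic functions restricted to compact boxes. The class contains eigenvalues and values of semidefinite programs of fixed size. It also contains integrals of semialgebraic functions depending on parameters~\cite{CLR}. It is closed under composition, under limits in a real variable, and under optimization over finitely many variables. In particular, it contains the T-state criterion and formula~\eqref{eq:C0} below.

We need one property of this class, proved by van den Dries and Miller~\cite{DM}: \emph{a closed-form function on an interval is real analytic except at finitely many points.}

\subsection*{Rings of hidden states}

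The following planar problem will describe the hidden states near a pole of Bob's sphere. For $0<k<1$, let $V(k)$ be the minimum of $\E|Z|^2$ over rotation-invariant random vectors $Z=(X,Y)$ such that
\begin{equation}
P(x):=\E|X-x|-\sqrt{1+x^2}+k\ge0\quad\text{for all }x\ge0 .
\label{eq:planar}
\end{equation}
For $x\ge1/k$ the constraint is automatic and strict. The minimum exists because bounded second moments give tightness and uniform integrability. If $\lambda$ is the law of $|Z|$, then
\[
\E|X-x|=\E\max(|X|,x)=x+\int K(x,r)\,\dd\lambda(r),
\]
where $K(x,r)=\frac2\pi[\sqrt{r^2-x^2}-x\arccos(x/r)]$ for $x<r$, and $K=0$ otherwise. The problem is linear in $\lambda$, so $V$ is convex and continuous.

For a finite positive measure $\nu$ on $[0,1/k]$, define
\[
U(r)=r^2+A-\int K(x,r)\,\dd\nu(x),\qquad D(\nu)=\int\big(\sqrt{1+x^2}-x-k\big)\dd\nu-A,
\]
with $A=U(0)\ge0$ chosen so that $\min_{r\ge0}U=0$. Then
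\begin{equation}
\int r^2\,\dd\lambda-D(\nu)=\int U\,\dd\lambda+\int P\,\dd\nu .
\label{eq:gap}
\end{equation}
A single large circle satisfies~\eqref{eq:planar} strictly, so by Lagrange duality some $\nu$ has $D(\nu)=V(k)$. Thus a feasible $\lambda$ and a measure $\nu$ are both optimal exactly when $U=0$ on the support of $\lambda$ and $P=0$ on the support of $\nu$.

Inserting the large circle into~\eqref{eq:gap} bounds the mass of an optimal $\nu$, locally uniformly in $k$. Since $K\le r$, the support of an optimal $\lambda$ is bounded in the same way. Weak limits of optimal pairs are optimal.

\begin{lemma}\label{lem:between}
For an optimal pair, $\nu$ has mass strictly between any two zeros of $U$. The measure $\lambda$ has mass strictly between any two positive zeros of $P$. The latter also holds when the smaller zero is $0$, provided that $\lambda(\{0\})=0$.
\end{lemma}

\begin{proof}
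Both functions are $C^1$ on $[0,\infty)$, with
\begin{equation}
P'(x)=\Pr(|X|\le x)-\frac{x}{\sqrt{1+x^2}},\qquad
U'(r)=2r-\frac2\pi\int_{x<r}\sqrt{1-x^2/r^2}\,\dd\nu\quad(r>0).
\label{eq:first}
\end{equation}
In particular, $P'(0)=\lambda(\{0\})$ and $U'(0)=-\frac2\pi\nu(\{0\})$, so $U(0)=0$ forces $\nu(\{0\})=0$. The derivative therefore vanishes at all the zeros in the statement. On open intervals without mass of $\lambda$, respectively of $\nu$, we have
\begin{equation}
P''(x)=\int_{r>x}\frac{2\,\dd\lambda}{\pi\sqrt{r^2-x^2}}-\frac1{(1+x^2)^{3/2}},\qquad
U''(r)=2-\int_{x<r}\frac{2x^2\,\dd\nu}{\pi r^2\sqrt{r^2-x^2}} .
\label{eq:second}
\end{equation}
There $P'''>0$, and either $U'''>0$ or $U''\equiv2$. By Rolle's theorem, none of these is possible between two double zeros.
\end{proof}

We call a positive point of the support of $\lambda$ a \emph{ring}.

\begin{lemma}\label{lem:finite}
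Suppose that an optimal $\lambda$ has finitely many rings $r_1>\dots>r_n$. Then the optimal pair is unique, and $\nu$ consists of $n$ atoms with
\[
r_1>x_1>r_2>\dots>r_n>x_n\ge0 .
\]
The functions $U$ and $P$ have no other positive zeros. Moreover $U''(r_j)>0$, and $P''(x_i)>0$ if $x_i>0$.
\end{lemma}

\begin{proof}
Take any optimal $\nu$. By Lemma~\ref{lem:between} it has mass in each $(r_{j+1},r_j)$. It has mass in $[0,r_n)$ because $U(r_n)=0$. By the same lemma, $P$ has at most one zero in each $[r_{j+1},r_j]$ and at most one in $(0,r_n]$. It has none in $[r_1,\infty)$, where $P'>0$. If $P$ vanishes both at $0$ and in $(0,r_n]$, then $\lambda(\{0\})>0$, so $U(0)=0$ and $\nu(\{0\})=0$. This determines the points $x_i$ from $\lambda$ and accounts for all positive zeros of $P$.

A further positive zero of $U$ would be strictly separated from every $r_j$ by an atom of $\nu$. It would thus lie below $x_n$, where $U=r^2+A>0$.

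Every optimal $\lambda$ is therefore supported on the same radii and the origin. The equations $P(x_i)=0$ and $U'(r_j)=0$ are invertible triangular systems for the weights of $\lambda$ and $\nu$, which proves uniqueness. Finally, by~\eqref{eq:second}, a vanishing second derivative at one of these positive zeros would make the function change sign.
\end{proof}

Let $n(k)$ be this number of rings, and put $n(k)=\infty$ if there is no such optimizer.

\begin{lemma}\label{lem:birth}
If $n(k_0)=n<\infty$, then $n(k)\in\{n,n+1\}$ near $k_0$. The function $n(k)$ is constant on a small open interval on each side of $k_0$. If these two constants differ, then $V$ is not analytic at $k_0$.
\end{lemma}

\begin{proof}
As $k\to k_0$, optimal pairs $(\lambda_k,\nu_k)$ converge weakly to the unique pair at $k_0$. The functions $P_k,U_k$ converge locally uniformly, so the supports approach the zero sets of $U$ and $P$. Hence $U_k''>0$ near each $r_j$, and there is exactly one ring there. Any additional ring tends to the origin and needs mass of $\nu_k$ below it. Thus $n(k)=n$ near $k_0$ unless $U(0)=P(0)=0$, which we now assume.

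In this case $x_n>0$, and $m_0=\lambda(\{0\})>0$ by Lemma~\ref{lem:between}. Fix $0<x_*<\min(m_0/2,x_n)$ and $0<\eta<m_0/\pi$. For $k$ near $k_0$ we have $\lambda_k([0,\eta])\ge m_0/2$, so~\eqref{eq:first} gives
\begin{equation}
P_k'(x)\ge\frac{m_0}{2}\min\Big(1,\frac{2x}{\pi\eta}\Big)-x>0\qquad(0<x\le x_*).
\label{eq:increasing}
\end{equation}
On $[0,x_*]$ the measure $\nu_k$ is then at most an atom at $0$, and $U_k$ is a non-negative quadratic polynomial. So there is at most one additional ring.

Next consider the $4n$ equations
\begin{equation}
P(x_i)=P'(x_i)=U(r_j)=U'(r_j)=0
\label{eq:system}
\end{equation}
for the positions $r_j,x_i$ and their weights $m_j,\nu_i$. Here $A=0$ and the remaining mass of $\lambda$ is placed at the origin. The equations are analytic near the solution at $k_0$, and we claim that their Jacobian is invertible.

Take a vector in its kernel, and denote by dots its components and the induced variations of $P$ and $U$. Then
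\[
\dot P(x_i)=\dot U(r_j)=0,\qquad \dot P'(x_i)=-P''(x_i)\dot x_i,\qquad \dot U'(r_j)=-U''(r_j)\dot r_j .
\]
Since $K$ enters $P$ and $U$ with opposite signs,
\[
\sum_i\big[\dot\nu_i\dot P(x_i)+\nu_i\dot x_i\dot P'(x_i)\big]+\sum_j\big[\dot m_j\dot U(r_j)+m_j\dot r_j\dot U'(r_j)\big]=0 .
\]
This says that $\sum_i\nu_iP''(x_i)\dot x_i^2+\sum_jm_jU''(r_j)\dot r_j^2=0$. By Lemma~\ref{lem:finite}, all $\dot x_i$ and $\dot r_j$ vanish. The matrix $K(x_i,r_j)$ is triangular with positive diagonal, so all $\dot m_j$ and $\dot\nu_i$ vanish too.

Hence~\eqref{eq:system} has a locally unique solution $(\bar\lambda_k,\bar\nu_k)$, analytic in $k$. Put $\bar V(k)=\int r^2\dd\bar\lambda_k=D(\bar\nu_k)$. By continuity and Lemma~\ref{lem:finite}, $\bar U_k\ge0$, with zeros only at the origin and the $n$ rings. Likewise $\bar P_k\ge0$ on $[x_*,\infty)$, and $\bar P_k$ increases on $[0,x_*]$ as in~\eqref{eq:increasing}. There are two cases.

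(i) If $\bar P_k(0)\ge0$, the pair is optimal. Then $V(k)=\bar V(k)$ and $n(k)=n$.

(ii) If $\bar P_k(0)<0$, then $\bar\lambda_k$ is infeasible. Equation~\eqref{eq:gap} gives $V(k)\ge\bar V(k)$. Equality would fix the support of $\lambda_k$, and then its weights, to those of $\bar\lambda_k$. Thus $V(k)>\bar V(k)$. Also $n(k)=n+1$, since an optimal pair with $n$ rings would have mass at the origin and would solve~\eqref{eq:system}.

The function $k\mapsto\bar P_k(0)$ is analytic, so a single case holds on each side of $k_0$. If the cases differ, $V-\bar V$ is zero on one side and positive on the other, and $V$ is not analytic at $k_0$.
\end{proof}

\begin{proposition}\label{prop:V}
The function $V$ fails to be analytic at infinitely many points of $(0,1)$.
\end{proposition}

\begin{proof}
Let $k\ge1-4/\pi^2$. Put all the mass on the ring $r_1=\frac\pi2(1-k)\le\frac2\pi$, and let $\nu$ be an atom of weight $\pi r_1$ at $0$. Then $U=(r-r_1)^2$, $P(0)=0$ and $P'\ge0$. Thus $n(k)=1$ and
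\begin{equation}
V(k)=\frac{\pi^2}{4}(1-k)^2\qquad(1-4/\pi^2\le k<1).
\label{eq:onering}
\end{equation}

Suppose that $V$ has only $N_0<\infty$ non-analytic points. Let $(k_*,1)$ be the largest interval of this form on which $n(k)$ is finite. By Lemma~\ref{lem:birth}, $n(k)\le N_0+1$ there. If $k_*>0$, a weak limit gives $n(k_*)<\infty$, and Lemma~\ref{lem:birth} extends the interval. Hence $n(k)\le N_0+1$ on all of $(0,1)$. We show that this is impossible.

The planar density $\pi^{-1}(1+|Z|^2)^{-2}$ has $\E|X-x|=\sqrt{1+x^2}$. Moving its part with $|Z|>2/k$ to the origin lowers this by at most $k$. Therefore $V(k)\le\Lambda/7$, where $\Lambda=7\log(1+4/k^2)$.

For $1\le x\le1/(6k)$, the constraint requires $\int K(x,r)\dd\lambda\ge1/(6x)$. If there were no ring in $(x,\Lambda x)$, this integral would be at most $V(k)/(\Lambda x)\le1/(7x)$. So each such interval contains a ring, and $n(k)\ge\log[1/(6k)]/\log\Lambda$. This tends to infinity as $k\to0$.
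\end{proof}

The alternation of contact points resembles the one found by Robbins in control problems with third-order state constraints~\cite{Robbins}.

\subsection*{Steerability of dephased states}

Let $\psi_0,\psi_1$ be real unit vectors with overlap $s\in(0,1)$ and Bloch vectors $(s,0,\pm\bar s)$, where $\bar s=\sqrt{1-s^2}$. Dephasing Bob's half of $(|\psi_0\rangle|0\rangle+|\psi_1\rangle|1\rangle)/\sqrt2$ gives
\[
\rho_{s,c}=\frac12\sum_{i,j=0}^1c^{|i-j|}\,|\psi_i\rangle\langle\psi_j|\otimes|i\rangle\langle j|,\qquad 0<c<1 .
\]
Here $\va=s\e_1$, $\vb=cs\,\e_1$ and $T=\operatorname{diag}(c,-c\bar s,\bar s)$, so that
\[
N(t,\h)^2=(st+ch_1)^2+c^2\bar s^2h_2^2+\bar s^2h_3^2 .
\]
Entangled states of rank two are known to be steerable~\cite{Rank2}. The next result determines how much noise these ones tolerate. Its upper bound combines equatorial and polar observables, as does the inequality of Jones and Wiseman~\cite{JW}, but with a continuum of Alice's measurements for the polar observable.

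\begin{proposition}\label{prop:scaling}
Fix $0<k<1$ and let $c=s^2/(2k)$. As $s\to0$,
\[
R(\rho_{s,c})=1-\tfrac12V(k)\,c^2+o(c^2).
\]
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $\n$ be distributed according to an optimal $\mu$ in~\eqref{eq:R}. Put $z=|n_3|$ and $\varrho=\sqrt{1-z^2}$. Averaging~\eqref{eq:R} over $(\pm\zeta,\e_3)$ gives $\E\max(z,\zeta)\ge R\sqrt{1-s^2(1-\zeta^2)}$ for $0\le\zeta\le1$. Taking $\zeta=1$ shows that $R\le1$, and in general
\begin{equation}
\E\min(1-z,1-\zeta)\le1-R+\frac{s^2(1-\zeta^2)}{1+\bar s}.
\label{eq:parallels}
\end{equation}
Averaging instead over $t=0$, $\h=(\cos\varphi,\sin\varphi,\pm cx)$ gives
\begin{equation}
\E\max(\varrho|\cos\varphi|,cx)\ge R\bar sc\sqrt{1+x^2},
\label{eq:meridians}
\end{equation}
where $\varphi$ is uniform and independent of $\n$.

Suppose that $2(1-R)/c^2\to V_0<\infty$ along a sequence, and let $L=s^{-1/2}$. Define $Z=(\varrho/c)(\cos\varphi,\sin\varphi)$ if $\varrho\le Lc$, and $Z=0$ otherwise. Since $1-z\ge\varrho^2/2$, inequality~\eqref{eq:parallels} with $1-\zeta^2=L^2c^2$ gives $\E|Z|^2\le V_0+o(1)$.

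For the rest of the sphere we use the identity
\[
\varrho=\int_0^1\frac{\min(1-z,1-\zeta)}{(1-\zeta^2)^{3/2}}\,\dd\zeta,
\]
which follows by differentiating in $z$. The range $1-\zeta^2<Lc^2$ contributes at most $2\sqrt L\,c$. Applying~\eqref{eq:parallels} on the remaining range, we obtain
\[
\Big(1-\frac2{\sqrt L}\Big)\E\big[\varrho\,1_{\varrho>Lc}\big]\le\frac{1-R}{\sqrt L\,c}+\frac{\pi s^2}{2(1+\bar s)}=\Big(\frac\pi2k+o(1)\Big)c .
\]
As $\E|\cos\varphi|=2/\pi$, inequality~\eqref{eq:meridians} now yields $\E\max(|X|,x)\ge\sqrt{1+x^2}-k-o(1)$, uniformly for $x\le1/k$. So $Z$ is eventually feasible for every $k'>k$. By continuity of $V$, we conclude that $V_0\ge V(k)$.

\emph{Lower bound.} Fix $0<k'<k''<k$, and let $Z$ be optimal for $k'$. Recall that $Z$ is bounded. Put $m=2k''c=(k''/k)s^2$. Let $\mu$ give total weight $1-m$ to the two clusters $\n=(cZ,\pm\sqrt{1-c^2|Z|^2})$, shared equally, and add the background $(m+3cs\,n_1)\dd\omega$. For small $s$ this is a probability measure with mean $\vb$. Let
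\[
v=\E\sqrt{1-c^2|Z|^2}=1-\tfrac12V(k')c^2+O(c^4).
\]
It suffices to show that $\Phi_\mu\ge(v-O(c^3))N$ and then let $k'\to k$.

If $|t|\ge|\h|$, then $\Phi_\mu=|t+\vb\cdot\h|\ge N$ because $\rho_{s,c}\ge0$. So assume $|\h|=1\ge|t|$. With $\h_\perp=(h_1,h_2)$, direct integration gives
\begin{equation}
\Phi_\mu=(1-m)\,\E\max\Big(\big|t+c|\h_\perp|X\big|,\ |h_3|\sqrt{1-c^2|Z|^2}\Big)+m\frac{1+t^2}{2}+csh_1\frac{3t-t^3}{2}.
\label{eq:Phi}
\end{equation}
Let $M=\max(|t|,|h_3|)$.

First suppose that $M\le3c/k''$, and put $x=|h_3|/c$. The expectation in~\eqref{eq:Phi} is even and convex in $t$, so it is smallest at $t=0$. Thus, uniformly in this range,
\[
\Phi_\mu/c\ge\E\max(|X|,x)+k''-o(1)\ge\sqrt{1+x^2}+k''-k'-o(1).
\]
Since $N/c\le\sqrt{1+x^2}+o(1)$, we have $\Phi_\mu\ge N$ for small $s$.

Now suppose that $M>3c/k''$, and put $\Gamma=(M^2-t^2)/M\ge0$. The expectation in~\eqref{eq:Phi} is at least $vM$. From $N\le(N^2+M^2)/(2M)$ and $s^2+c^2\le1$ we get
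\[
N\le M-\frac{s^2\Gamma}{2}+csh_1\frac tM+\frac{c^2(1-M)}{M}.
\]
Consequently
\[
\frac{\Phi_\mu}{v}-N\ge\frac m2(1-M)^2+\frac{s^2-m}{2}\,\Gamma-cs\,\Big|\frac{3t-t^3}{2}-\frac tM\Big|-\frac{c^2(1-M)}{M}.
\]
The expression inside the absolute value equals $\frac{t}{2M}[M^2\Gamma-(1-M)^2(2+M)]$. Since $cs=o(s^2)$, the first two terms absorb it, and
\[
\frac{\Phi_\mu}{v}-N\ge\frac m3(1-M)^2-\frac{c^2(1-M)}{M}.
\]
For $3c/k''<M\le\frac12$ this is non-negative. For $M\ge\frac12$ it is at least $-3c^4/m=-O(c^3)$, while $\Phi_\mu\ge\frac13$. The claim follows.
\end{proof}

For example, by~\eqref{eq:onering} the tolerated noise is $1-R\sim\frac{\pi^2}{8}(c-s^2/2)^2$ when $k\ge1-4/\pi^2$. Combining the two propositions, we obtain the main result.

\begin{theorem}\label{thm:main}
The set of two-qubit states that are unsteerable by projective measurements is not definable in $\Ran$. In particular, the critical radius has no closed form. Both statements remain true when restricted to states of full rank.
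\end{theorem}

\begin{proof}
The states $v\rho_{s,c}+(1-v)\frac{\II}{2}\otimes\rho_B$ with $0<v<1$ have full rank and depend semialgebraically on $(s,c,v)$. Since $R(\rho_{s,c})\le1$, it is the supremum of those $v$ for which this state is unsteerable. If the unsteerable set had a closed form, then so would $R(\rho_{s,c})$. By Proposition~\ref{prop:scaling}, so would
\[
V(k)=\lim_{s\to0}\frac{8k^2}{s^4}\big[1-R(\rho_{s,\,s^2/(2k)})\big].
\]
Then $V$ would be analytic except at finitely many points, contradicting Proposition~\ref{prop:V}.
\end{proof}

The same proof applies to every o-minimal expansion of the real field with analytic cell decomposition. An example is the Pfaffian closure of $\mathbb{R}_{\mathrm{an}}$~\cite{LS}, which also admits repeated antiderivatives of functions of one variable.

\subsection*{The range of the integral formula}

For a unit vector $\h$, let
\[
\cC u(\h)=\int|\h\cdot\n|\,u\,\dd\omega,\qquad \cH u(\h)=\int\sgn(\h\cdot\n)\,u\,\dd\omega,
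\]
and let $\cF u(\h)$ be the mean of $u$ over the great circle orthogonal to $\h$. These self-adjoint operators act as scalars on spherical harmonics of degree $l$~\cite{Groemer}. For even $l$, the scalars of $\cC$ and $\cF$ are non-zero and of exact orders $l^{-5/2}$ and $l^{-1/2}$. For odd $l$, the scalar of $\cH$ is non-zero and of exact order $l^{-3/2}$. The other scalars vanish.

Put $W(T)=2\int|T\h|\,\dd\omega(\h)$. For invertible $T$, the density of Jevtic \textit{et al.}~\cite{Jevtic},
\[
j(\n)=\frac{2}{|\det T|\,|(T^T)^{-1}\n|^4},
\]
satisfies $\cC j(\h)=|T\h|$ and $\int j\,\dd\omega=W(T)$. Bob's filter $(\II+\q\cdot\pmb{\sigma})^{1/2}$ changes $T$ into
\[
T_{\q}=\frac{\va\q^T+TB_{\q}}{1+\vb\cdot\q},\qquad B_{\q}=\eta\,\II+\frac{\q\q^T}{1+\eta},\qquad\eta=\sqrt{1-|\q|^2}.
\]
It multiplies $J=TT^T-\va\va^T$ by a positive number. Averaging~\eqref{eq:R} at $t=0$ after the filter gives
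\begin{equation}
\frac1R\ge\max_{|\q|\le1}W(T_{\q}).
\label{eq:C0}
\end{equation}
The exact solution for $J\ge0$ is due to Zhang and Chen~\cite{ZC}. We rederive it in the form needed below. Our addition is the converse.

\begin{proposition}\label{prop:range}
For a non-degenerate state, equality holds in~\eqref{eq:C0} if and only if $J\ge0$.
\end{proposition}

\begin{proof}
We first show that the maximum is not attained at a unit vector $\e$. Let $\vv=\va+T\e$. If $\vv=0$, then $W(T_{\e})=0$. Otherwise take $\q=\sqrt{1-\eta^2}\,\e$, for which
\[
(1+\vb\cdot\e)\,T_{\q}\h=(\e\cdot\h)\vv+\eta\,T\h'+O(\eta^2),\qquad\h'=\h-(\e\cdot\h)\e .
\]
By non-degeneracy, $\vv\times T\h'$ is not identically zero, so $\int|\vv\times T\h'|^2/|\e\cdot\h|\,\dd\omega=\infty$. Symmetrizing in $\pm\h'$ and applying Fatou's lemma gives $[W(T_{\q})-W(T_{\e})]/\eta^2\to+\infty$.

We may therefore filter the state so that the maximum is at $\q=0$. If $T$ is invertible, write $\va=T\g$, $g=\g\cdot\n$ and $\ell=1-g$. Then $J\ge0$ means $|\g|\le1$. Using $\cC j=|T\h|$ and $\int\h\sgn(\h\cdot\n)\,\dd\omega(\h)=\n/2$, stationarity at $\q=0$ becomes
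\begin{equation}
W(T)\,\vb=\int\n\,(1+g)\,j\,\dd\omega .
\label{eq:normal}
\end{equation}
Replace $\h$ by $\h-t\g$ in~\eqref{eq:R} and rescale $\mu$. This shows that $1/R$ is the least mass of a positive measure with barycenter $\vb$ such that
\begin{equation}
\Psi(t,\h):=\int|\h\cdot\n+t\ell|\,\dd\mu\ge|T\h|\quad\text{for all real }t\text{ and unit }\h .
\label{eq:Psi}
\end{equation}

Suppose that $J\ge0$. Then $T$ is invertible, because $\Theta$ is. The measure $(1+g)j\,\dd\omega$ is positive, with mass $W(T)$ and barycenter $\vb$. It has $\Psi(0,\h)=|T\h|$ and $\partial_t\Psi(0,\h)=\cH[(1-g^2)j]=0$. Convexity in $t$ gives~\eqref{eq:Psi}.

Conversely, suppose that $1/R=W(T)$. The rescaled optimal measure must then satisfy $\int|\h\cdot\n|\dd\mu=|T\h|$ for all $\h$. Thus $T\h=0$ implies $\vb\cdot\h=0$, so $T$ is again invertible. The even part of $\mu$ is $j\,\dd\omega$. Hence $\mu$ has a density $u\ge0$ with $u(\n)+u(-\n)>0$. Since $\Psi$ is minimal at $t=0$, we have $\cH(\ell u)=0$, which means that $\ell u$ is even. If $|\g|>1$, this is impossible on the cap where $\ell(\n)<0<\ell(-\n)$.
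\end{proof}

\subsection*{The first correction to the formula}

For $|\g|>1$ the density $(1+g)j$ is negative on a cap, and we now calculate the cost of repairing it. Choose Bob's axes so that $\g=-(1+\delta)\e_3$. Let $\theta$ range over the unit vectors orthogonal to $\e_3$, with average $\langle\cdot\rangle_\theta$. Define
\[
j_0=j(\e_3),\qquad\kappa(\theta)=\frac{|T\e_1\times T\e_2|^2}{|T\theta|^3},\qquad
G=\min_{S}\big\langle\kappa(\theta)\,(\theta^TS\theta)^{-5/2}\big\rangle_\theta ,
\]
where $S$ ranges over positive definite $2\times2$ matrices of trace $5$. The minimum exists because the average diverges as $S$ becomes singular.

\begin{proposition}\label{prop:onset}
Consider states satisfying~\eqref{eq:normal}, with $T$ in a compact set of invertible matrices and $\delta\downarrow0$. Then
\[
\frac1R=W(T)+\Big(\frac{8j_0^2}{2835\,\pi^2G}+o(1)\Big)(2\delta)^{9/2}.
\]
\end{proposition}

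Passing to a subsequence, we may assume that $T$ converges, and take $j_0$, $\kappa$ and $G$ at the limit. The proof reduces to an obstacle problem in the plane. Let $f(y)=1-|y|^2$, let $(\cdot,\cdot)$ be the inner product of $L^2(\mathbb{R}^2)$, and let $\cL$ be the Fourier multiplier with symbol $\kappa(\xi/|\xi|)|\xi|^3$. The profile below is an elliptical version of those known for the fractional Laplacian~\cite{Dyda}.

\begin{lemma}\label{lem:obstacle}
Let $\cE=32/(2835\,G)$. For every $\eta>0$ there are $\psi,\phi\in C_c^\infty(\mathbb{R}^2)$ with $\psi\ge0$, $\phi>f$, $\int\phi=0$, and
\[
2(\psi,f)-(\psi,\cL\psi)\ge\cE-\eta,\qquad(\phi,\cL^{-1}\phi)\le\cE+\eta .
\]
\end{lemma}

\begin{proof}
Let $S$ be the minimizer and $d=(\theta^TS\theta)^{1/2}$. The Lagrange condition is $5\langle\kappa d^{-7}\theta\theta^T\rangle_\theta=G\,\II$. Put
\[
\psi_*(y)=\frac{4}{45\pi G\sqrt{\det S}}\,(1-y^TS^{-1}y)_+^{5/2}.
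\]
Its integral over the line $\theta\cdot y=p$ is $I(\theta,p)=(1-p^2/d^2)_+^3/(36Gd)$. Fourier inversion in polar coordinates gives $\cL\psi_*(y)=\frac12\langle\kappa\,\partial_p^4I(\theta,\theta\cdot y)\rangle_\theta$, in the sense of distributions.

The fourth derivative of $(1-p^2)_+^3$ is $72(1-5p^2)$ on $(-1,1)$, together with positive atoms at $\pm1$. It is thus at least $72(1-5p^2)$ everywhere. By the Lagrange condition, $\cL\psi_*\ge f$, with equality where $\psi_*>0$. Hence
\[
(\psi_*,\cL\psi_*)=(\psi_*,f)=\frac{4}{45\pi G}\Big(\frac{2\pi}{7}-\frac{2\pi}{63}\operatorname{Tr}S\Big)=\cE .
\]

Take for $\psi$ a fine radial mollification of $\psi_*$. Then $\cL\psi$ is smooth, has integral zero, decays as $|y|^{-5}$, and is at least $f$ minus a small constant. Cut it off far away, and restore the zero integral with a small bump. This changes its energy little, because $(\chi,\cL^{-1}\chi)\le\mathrm{const}\,\|(1+|y|)\chi\|_1^2$ when $\int\chi=0$. If $\phi_1$ is the result, then $\phi(y)=\alpha^2\phi_1(y/\alpha)$ has the required properties for suitable $\alpha$ slightly above $1$.
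\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onset}]
Put $\epsilon=\sqrt{2\delta}$. We use the coordinates $y=(n_1,n_2)/(\epsilon n_3)$ and $\h=(\theta-\epsilon p\,\e_3)/\sqrt{1+\epsilon^2p^2}$, in which
\[
\sgn(\h\cdot\n)=\sgn(n_3)\sgn(\theta\cdot y-p),\qquad
\dd\omega(\n)=\frac{\epsilon^2|n_3|^3}{4\pi}\dd^2y,\qquad
\dd\omega(\h)=\frac{\epsilon\,\dd p\,\dd\theta}{4\pi(1+\epsilon^2p^2)^{3/2}} .
\]
For $n_3>0$ and bounded $y$ we have $1+g=-\delta[f(y)+O(\delta)]$, with all derivatives. Extend $\kappa$ to the smooth positive function $\cF[(1-n_3^2)j]$ on the sphere. This agrees with the earlier definition, since at $\h=\theta$ both equal the second derivative of $|T\h|=\cC j$ in the direction $\e_3\times\theta$.

Write $u\in O_\alpha$ if the Sobolev norms satisfy $\|u\|_{H^m}=O(\epsilon^{\alpha-m})$ for all $m\ge0$. By interpolation, the $m$th derivatives of such a function are uniformly $O(\epsilon^{\alpha-1-m})$. It follows that $O_\alpha O_\beta\subseteq O_{\alpha+\beta-1}$. A fixed test function of $y$ lies in $O_1$.

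\emph{The local model.} Let $u_1=\delta j_0\phi(y)/n_3^3$, an odd function in $O_3$. Then
\[
B:=\cH u_1=\frac{j_0\epsilon^4}{4\pi}\int\sgn(\theta\cdot y-p)\,\phi(y)\,\dd^2y
\]
vanishes for large $|p|$. Plancherel's theorem in $p$ gives
\begin{equation}
\int\frac{B^2}{\kappa}\,\dd\omega=\frac{j_0^2\epsilon^9}{4\pi^2}\big[(\phi,\cL^{-1}\phi)+o(1)\big].
\label{eq:B}
\end{equation}
Define the even function $u_2=\cC^{-1}[(1+\eta)B^2/(2\kappa)+\epsilon^{19/2}]$. As $B\in O_3$, we have $u_2\in O_{5/2}$, so $u_2\to0$ uniformly. Take the density
\[
u=(1+g)(j+u_2)+u_1+\vv\cdot\n,
\]
with $\vv$ chosen to make the barycenter $\vb$. Since $\int\phi=0$, the first moment of $u_1$ is $O(\epsilon^5)$. The harmonics of $u_2$ of degree at most two are $O(\epsilon^9)$ by~\eqref{eq:B}. Thus~\eqref{eq:normal} gives $\vv=O(\epsilon^5)$.

Consider the cap around $\e_3$ given by a fixed large disc in $y$. On it, $u=\delta j_0[\phi-f+o(1)]>0$. Outside it $1+g\ge\delta$, and $u_1$ is non-zero only near $-\e_3$, where $1+g\to2$. So $u$ is positive everywhere.

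By parity, $\Psi(0,\h)=|T\h|+\cC u_2$ and $\partial_t\Psi(0,\h)=B+\vv\cdot\h/2$. The second derivative $\partial_t^2\Psi$ is the mean of $\ell^2u$ over the circle $\h\cdot\n+t\ell=0$, divided by $|\h-t\g|$. It tends to $\kappa(\h)$ uniformly as $t,\delta\to0$. By convexity,
\[
\min_t\Psi=|T\h|+\cC u_2-(1+o(1))\frac{(B+\vv\cdot\h/2)^2}{2\kappa}\ge|T\h|
\]
for small $\epsilon$. So $u$ satisfies~\eqref{eq:Psi}. Its mass is $W(T)+2\int\cC u_2\,\dd\omega$, and therefore
\begin{equation}
\frac1R\le W(T)+\frac{j_0^2\epsilon^9}{4\pi^2}\big[(1+\eta)(\cE+\eta)+o(1)\big].
\label{eq:upper}
\end{equation}

\emph{The steering inequality.} Let $\tau(\theta,p)$ have Fourier transform $i\xi|\xi|\hat\psi(\xi\theta)/(8\pi)$ in $p$, where $\hat\psi(\xi)=\int\psi e^{-i\xi\cdot y}\dd^2y$. Then $\tau$ is odd in $(\theta,p)$ and is $O(|p|^{-3})$. Fourier inversion and Plancherel's theorem give
\[
\iint\sgn(\theta\cdot y-p)\,\tau\,\dd p\,\dd\theta=\psi(y),\qquad
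\iint\kappa\,\tau^2\,\dd p\,\dd\theta=\frac{(\psi,\cL\psi)}{16\pi}.
\]
The bounded odd function $t_1(\h)=-4j_0\epsilon^4(1+\epsilon^2p^2)^{3/2}\tau$ therefore satisfies
\[
Q:=2\cH t_1=-\frac{2j_0}{\pi}\,\epsilon^5\sgn(n_3)\,\psi(y)\in O_6 .
\]
Hence $t_1\in O_{9/2}$ and $t_1^2\in O_8$. Put $\Sigma=\cF(t_1^2)$, and define
\[
t_2=\cH^{-1}(g\Sigma),\qquad w=\cC^{-1}\big[(|g|-1)|Q|-(1-g^2)\Sigma\big],\qquad t=t_1+t_2 .
\]
The orders of the three transforms give $t_2\in O_7$ and $w\in O_{11/2}$. In particular $2+w>0$. Consider
\[
F(\n)=\int|\h\cdot\n+t(\h)\ell(\n)|\,\big(2+w(\h)\big)\,\dd\omega(\h).
\]
For real $z$ and $\beta$, the remainder $|z+\beta|-|z|-\beta\sgn z$ is supported in $|z|\le|\beta|$, is Lipschitz in $\beta$, and has $z$-integral $\beta^2$. Take $z=\h\cdot\n$, and in this remainder replace $t$ by its value on the circle $z=0$. This gives
\[
F=1+\cC w+2\ell\,\cH t+\ell^2\cF(t^2)+O\big(\|t\|_\infty^2(\|\nabla t\|_\infty+\|w\|_\infty)+\|t\|_2\|w\|_2\big).
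\]
The error is $O(\epsilon^{19/2})$, and so is $\cF(t^2)-\Sigma$. The terms containing $\Sigma$ cancel, and $gQ=|g||Q|$ because $\psi\ge0$. Thus
\[
F=1+Q-|Q|+O(\epsilon^{19/2})\le1+O(\epsilon^{19/2}).
\]
Integrating $F$ against an optimal measure and using~\eqref{eq:Psi}, we find
\begin{align*}
\frac{1+O(\epsilon^{19/2})}{R}&\ge\int|T\h|(2+w)\,\dd\omega=W(T)+\int j\,\cC w\,\dd\omega\\
&=W(T)+\int j\,(|g|-1)|Q|\,\dd\omega-(1+o(1))\int\kappa\,t_1^2\,\dd\omega\\
&=W(T)+\frac{j_0^2\epsilon^9}{4\pi^2}\big[2(\psi,f)-(\psi,\cL\psi)+o(1)\big].
\end{align*}
The last step uses dominated convergence. By Lemma~\ref{lem:obstacle}, this bound and~\eqref{eq:upper} agree as $\eta\to0$.
\end{proof}

As an illustration, take $T=p\operatorname{diag}(1,-1,1)$, $\va=p\gamma\,\e_3$ and $\vb=\gamma\,\e_3/3$. These states satisfy~\eqref{eq:normal} and have full rank near $(p,\gamma)=(\frac12,1)$. For $0\le\gamma\le1$ the steering threshold is exactly the Werner value $p=\frac12$. As $\gamma\downarrow1$, it is
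\[
p=\frac12-\Big(\frac{160\sqrt5}{567\pi^2}+o(1)\Big)(\gamma-1)^{9/2}.
\]
The steering boundary thus fails to be analytic at an interior point of the state space.

\section{Conclusion}

We have shown that steerability of two qubits by projective measurements has no criterion definable in $\Ran$. The optimization over ensembles in the critical radius therefore cannot be replaced by a finite-dimensional optimization of a closed-form function. We have also determined the exact range of the integral formula, and the leading behavior of the critical radius in two regimes outside it. Theorem~\ref{thm:main} does not exclude infinite series or convergent algorithms. We have not proved it for generalized measurements. That extension would follow from the conjectured equivalence of generalized and projective measurements for two qubits~\cite{NNG}, or already from a version of the model in Proposition~\ref{prop:scaling} that covers all measurements.

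\end{document}
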